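\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\tN}{\widetilde{\mathfrak N}}
\newcommand{\fP}{\mathfrak P}
\newcommand{\n}{\mathfrak n}
\newcommand{\tc}{\tilde\chi}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

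\title{Nichols algebras and quantum Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Frobenius maps the positive part of a quantum group at a root of unity onto an enveloping algebra. We construct it with the Cartan datum replaced by an arbitrary diagonal braiding over $\C$. The target comes from a Kac--Moody algebra determined by the braiding. When that algebra is defined by Serre relations, for instance when it is symmetrizable, the kernel is the Nichols algebra and the map has a multiplicative splitting. No finiteness hypothesis or classification is used, so the result applies for example to affine Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

The Frobenius morphism of a reductive group has a counterpart in characteristic zero, found by Lusztig \cite{L90}, \cite[Chapter 35]{L93}. Let $\mathbf f_\zeta$ be the divided power form of the positive part of a quantum group, specialized at a root of unity $\zeta$. Lusztig's homomorphism $Fr$ maps $\mathbf f_\zeta$ onto an enveloping algebra, has a multiplicative splitting $Fr'$, and has the positive part of the small quantum group as its kernel. These facts underlie the tensor product theorem for quantum groups and the algebraic theory of Frobenius splitting \cite{KL}.

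Lusztig assumes that the order of $\zeta$ is not too small and that the Dynkin diagram has no odd cycles. McGerty \cite{McG} used Hall algebras to construct $Fr$ for every Cartan datum, provided that the order of $\zeta^2$ is prime to the integers $\frac12(i\cdot i)$. Lentner \cite{Le} treated all roots of unity in finite type. In each case the input is a Cartan datum, which gives the braiding matrix $(\zeta^{i\cdot j})$.

The positive part of the small quantum group has an analogue for \emph{every} matrix $(q_{ij})$ of nonzero scalars, namely the Nichols algebra. Quantum Frobenius maps are known for two further classes of matrices. One comes from superalgebras without isotropic roots \cite{CSW}. The other consists of matrices with finite root system: see Andruskiewitsch, Angiono and Rossi Bertone \cite{AAR}, who build on \cite{An} and on the classification of such matrices, and the recent papers \cite{AV}, \cite{Deg} on finite-dimensional Lie superalgebras. We know of no construction for infinite root systems with isotropic roots.

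In this paper we construct $Fr$ for an arbitrary matrix (Theorem \ref{main}). There are two difficulties. The generators of the target are no longer attached to simple roots: they belong to roots which become simple in different bases. Moreover the matrix need not have a suitable deformation, so divided powers cannot be defined by dividing. We find them instead in the quantum shuffle algebra, as elements which normalize the Nichols algebra and are primitive modulo it. Such elements form a Lie algebra, which is essentially unchanged by reflections. We can therefore study each generator in a basis where its root is simple, and there a deformation in one direction produces an action of $\mathfrak{sl}_2$. The splitting has a simple description in this language: its values are combinations of words which are invariant under cyclic rotation.

Our main tool is the theory of reflections of Heckenberger and Schneider \cite{H}, \cite{HS1}. The notions of spine and principal root are taken from the theory of Kac--Moody superalgebras \cite{S}, \cite{GHS}. Letting divided powers act as derivations goes back to De Concini and Kac \cite{DK}, and the link between Frobenius splitting and the Steinberg weight is familiar from \cite{KL}.

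Section \ref{background} contains the definitions and the main theorem. Section \ref{reflections} studies reflections, and Section \ref{sl2} constructs the action of $\mathfrak{sl}_2$. The map $Fr$ is obtained in Section \ref{theproof} and its splitting in Section \ref{splitting}. The last section returns to Cartan data and recovers the theorem of \cite{McG}.

\section{Nichols algebras and the quantum Frobenius}
\label{background}

Vector spaces are complex. Fix a free Abelian group $Q$ of finite rank and a bicharacter $\chi\colon Q\times Q\to\C^\times$. Given a basis of $Q$, this is the same as a matrix $(q_{ij})$. Put
\[
q_\mu=\chi(\mu,\mu),\qquad \tc(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu),
\]
\[
\Lambda=\{\nu\in Q: q_\nu=1\text{ and }\tc(\nu,\mu)=1\text{ for all }\mu\in Q\}.
\]
Thus $\Lambda$ is a subgroup, and $q_{\mu+\nu}=q_\mu$ for $\nu\in\Lambda$. We work in the category $\mathcal C$ of $Q$-graded spaces with braiding $x\otimes y\mapsto\chi(|x|,|y|)y\otimes x$. Hopf algebras are taken in $\mathcal C$, their coproduct is written $r$, and $[x,y]=xy-\chi(|x|,|y|)yx$. We write $(n)_q=(1-q^n)/(1-q)$, and use the corresponding factorials and binomial coefficients.

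Twisting products and coproducts by a bicharacter allows us to multiply $\chi$ by any alternating bicharacter. The restriction of $\chi$ to $\Lambda$ is alternating, and it extends to an alternating bicharacter of $Q$ because $\C^\times$ is divisible. We therefore assume that
\[
\chi=1\quad\text{on }\Lambda\times\Lambda .
\]
Without this normalization, the enveloping algebras below have to be replaced by their twists.

For an object $M$ of $\mathcal C$, or of a category of Yetter--Drinfeld modules, let $\Sh(M)=\bigoplus_{n\ge0}M^{\otimes n}$ be the quantum shuffle algebra \cite{Ro}, \cite{HS2}. Its coproduct is deconcatenation, and the Nichols algebra of $M$ is the subalgebra generated by $M$. We use the following standard property.
\begin{itemize}
\item[(U)] If $R$ is an $\N$-graded Hopf algebra with $R_0=\C$ and $R_1=M$, there is a unique graded coalgebra map $R\to\Sh(M)$ which is the identity on $M$. It is an algebra homomorphism, and it is injective if and only if all primitive elements of $R$ lie in $R_1$.
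\end{itemize}

Let $\Sigma$ be a basis of $Q$, and let $V$ have a basis $\theta_\gamma$ $(\gamma\in\Sigma)$ with $|\theta_\gamma|=\gamma$. We write $\Sh_\Sigma=\Sh(V)$, and $\B_\Sigma$ for the Nichols algebra. The subscript $\Sigma$ is dropped when possible. The words $[\gamma_1\cdots\gamma_n]$ form a basis of $\Sh$. Let $\partial_\gamma$ (resp.\ $\partial'_\gamma$) delete an initial (resp.\ final) letter $\gamma$ from a word, and kill the other words.

\begin{definition}
Let $0\ne\nu\in\Lambda$. We write $\tN_\nu$ for the space of $x\in\Sh_\nu$ such that
\[
r(x)-x\otimes1-1\otimes x\in\B\otimes\B,\qquad [x,\B]\subset\B,
\]
and we set $\fN_\nu=\tN_\nu/\B_\nu$ and $\fN=\bigoplus_\nu\fN_\nu$. An element $x\in\Sh_\nu$ is \emph{cyclic} if $\partial_\gamma x=\chi(\nu,\gamma)\partial'_\gamma x$ for all $\gamma\in\Sigma$.
\end{definition}

Call $\alpha\in Q$ \emph{reflecting} if $q_\alpha$ is a root of unity of order $N_\alpha\ge2$. A reflecting $\alpha$ is \emph{Cartan} if $\alpha^*=N_\alpha\alpha$ lies in $\Lambda$, and \emph{non-Cartan} otherwise. For $\alpha\in\Sigma$ reflecting and $\gamma\in\Sigma\setminus\{\alpha\}$, let $c_{\alpha\gamma}$ be the least $m\ge0$ such that $m=N_\alpha-1$ or $q_\alpha^m\tc(\alpha,\gamma)=1$. The reflection of $\Sigma$ at $\alpha$ is the basis
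\[
R_\alpha\Sigma=\{-\alpha\}\cup\{\gamma+c_{\alpha\gamma}\alpha:\gamma\in\Sigma\setminus\{\alpha\}\},
\]
and $R_{-\alpha}R_\alpha\Sigma=\Sigma$, see \cite{H}. If $\alpha$ is Cartan, define $\check\alpha\in\Hom(Q,\Z)$ by $\langle\check\alpha,\alpha\rangle=2$ and $\langle\check\alpha,\gamma\rangle=-c_{\alpha\gamma}$. Then $\tc(\alpha,\mu)=q_\alpha^{\langle\check\alpha,\mu\rangle}$ for all $\mu$. Hence the map $s_\alpha(\mu)=\mu-\langle\check\alpha,\mu\rangle\alpha$ preserves the function $\mu\mapsto q_\mu$, and $R_\alpha\Sigma=s_\alpha(\Sigma)$. All these notions depend only on the function $\mu\mapsto q_\mu$.

\begin{definition}
The \emph{spine} $\Sp$ is the set of bases obtained from $\Sigma$ by finite sequences of reflections at non-Cartan elements. The set $\Pi$ of \emph{principal roots} consists of the Cartan elements of the bases in $\Sp$. For $\beta,\gamma\in\Pi$ put
\[
a_{\beta\gamma}=\langle\check\beta,\gamma^*\rangle/N_\beta\in\Z ,
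\]
where $\check\beta$ is computed in a basis of $\Sp$ containing $\beta$. Let $C=(a_{\beta\gamma})$.
\end{definition}

We do not assume that $\Pi$ is finite or linearly independent. Let $\n$ be the positive part of the Kac--Moody algebra of $C$ in the sense of \cite[\S1.5]{K}, with generators $e_\beta$ of degree $\beta^*$. If $C$ is symmetrizable then $\n$ is defined by the Serre relations \cite{GK}.

\begin{theorem}
\label{main}
Let $\chi$ be any bicharacter of $Q$, normalized as above, and $\Sigma$ any basis. Then $C$ is a generalized Cartan matrix, independent of the choices made, and the following hold.
\begin{enumerate}
\item For each $\beta\in\Pi$ there is a nonzero cyclic element $x_\beta\in\tN_{\beta^*}$, unique up to a scalar. The subalgebra $\mathcal L\subset\Sh$ generated by $\B$ and the $x_\beta$ is a Hopf subalgebra.
\item There is a unique homomorphism of Hopf algebras
\[
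Fr\colon\mathcal L\to U(\n),\qquad Fr(\theta_\gamma)=0,\quad Fr(x_\beta)=e_\beta .
\]
\item We have $(\ad x_\beta)^{1-a_{\beta\gamma}}x_\gamma=0$ for $\beta\ne\gamma$.
\item Suppose that $\n$ is defined by the Serre relations, for example that $C$ is symmetrizable. Then $e_\beta\mapsto x_\beta$ defines an algebra homomorphism $Fr'$ with $Fr\circ Fr'=\mathrm{id}$. The Hopf kernel $\{x:(1\otimes Fr)r(x)=x\otimes1\}$ is $\B$, and $b\otimes u\mapsto b\,Fr'(u)$ is a bijection $\B\otimes U(\n)\to\mathcal L$.
\end{enumerate}
\end{theorem}

If $\beta\in\Sigma$, then $x_\beta$ is the word $[\beta^{N_\beta}]$, which is the usual divided power.

\begin{example}
Let $\chi(i,j)=\zeta^{i\cdot j}$ for a Cartan datum $(I,\cdot)$ with Cartan matrix $(a_{ij})$, and suppose that the order $l_i$ of $\zeta^{i\cdot i}$ exceeds $1$ and all the $-a_{ij}$. Then $\Sp=\{I\}$, $\Pi=I$, and $C=(l_ja_{ij}/l_i)$ is Lusztig's dual matrix. The map $\mathbf f_\zeta\to\Sh$ given by (U) has image $\mathcal L$, and its composite with $Fr$ is Lusztig's homomorphism.
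\end{example}

\begin{example}
Consider $\widehat{\mathfrak{sl}}(m|n)$ with $m,n\ge2$. Its simple roots are $\epsilon_a-\epsilon_{a+1}$, where $a\in\Z$ and $\epsilon_{a+m+n}=\epsilon_a-\delta$. Each period contains $m$ even and $n$ odd indices. Let $p$ be the parity, let $(\,,)$ be the usual form, and take $\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}\zeta^{(\mu,\nu)}$, with $\zeta^2$ of order $\ell\ge3$. Even simple roots are Cartan, with $N=\ell$. Odd ones are non-Cartan, and reflecting at one of them interchanges two adjacent indices of opposite parity. So $\Pi$ consists of the roots $\epsilon_a-\epsilon_b$ with $a<b$ consecutive among the indices of one parity. Thus $C$ has type $A_{m-1}^{(1)}\times A_{n-1}^{(1)}$, and all of Theorem \ref{main} applies.
\end{example}

\section{Reflections}
\label{reflections}

We first explain how subalgebras of $\fN$ give extensions of $\B$. Let $\B_+$ be the augmentation ideal.

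\begin{lemma}
\label{extension}
The commutator makes $\fN$ a Lie algebra. Let $\mathfrak m\subset\fN$ be a graded subalgebra, and let $H\subset\Sh$ be the algebra generated by $\B$ and the preimages of the $\mathfrak m_\nu$. Then $H$ is a Hopf subalgebra and $H/\B_+H=U(\mathfrak m)$. The Hopf kernel of the projection $\pi\colon H\to U(\mathfrak m)$ is $\B$. If $s$ is any graded linear section of $\pi$, then $b\otimes u\mapsto b\,s(u)$ is a bijection $\B\otimes U(\mathfrak m)\to H$.
\end{lemma}
\begin{proof}
Let $x\in\tN_\nu$ and $y\in\tN_\mu$. Since $\nu\in\Lambda$,
\[
[x\otimes1+1\otimes x,\,b\otimes b']=[x,b]\otimes b'+\chi(\nu,|b|)\,b\otimes[x,b'].
\]
It follows that $[x,y]$ is primitive modulo $\B\otimes\B$. Also $[[x,y],b]=[x,[y,b]]-[y,[x,b]]$, so $[x,y]\in\tN_{\nu+\mu}$. The sum of the $\B_\nu$ is an ideal, so $\fN$ is a Lie algebra.

Clearly $H$ is a connected sub-bialgebra and $\B_+H=H\B_+$ is a Hopf ideal. Let $\pi\colon H\to\bar H$ be the quotient by it, and $s$ a graded section. Induction on the length of words shows that $H=\B\,s(\bar H)$. For $b\in\B$ and homogeneous $u\in\bar H$,
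\[
(1\otimes\pi)r(b\,s(u))=b\otimes u+(\text{terms whose second factor is shorter than }u).
\]
Hence $\B\otimes\bar H\to H$ is injective, and the Hopf kernel of $\pi$ is $\B$. If $x\in\tN_\nu\cap H$ and $\pi(x)=0$, then $x$ lies in the Hopf kernel. So $\mathfrak m$ embeds in the space of primitive elements of $\bar H$. As $\bar H$ is graded by $\Lambda$, it is an ordinary connected Hopf algebra. It is generated by $\mathfrak m$, so $\bar H=U(\mathfrak m)$.
\end{proof}

For the rest of this section fix a reflecting $\alpha\in\Sigma$, and write $q=q_\alpha$, $N=N_\alpha$ and $\theta^{(n)}=[\alpha^n]$. The $\theta^{(n)}$ span a Hopf algebra $\hat A$, and those with $n<N$ span the Nichols algebra $A$ of $\C\theta_\alpha$. The \emph{height} $\hgt_\alpha\nu$ is the sum of the coordinates of $\nu$ at the elements of $\Sigma\setminus\{\alpha\}$.

Let $\D$ be the category of Yetter--Drinfeld modules over $A$ in $\mathcal C$. On an object of $\D$ we write $E^{(n)}$ for the action of $\theta^{(n)}$, put $E=E^{(1)}$, and write the coaction as $x\mapsto\sum_n\theta^{(n)}\otimes\partial^nx$. Then
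\begin{equation}
\label{YD}
\partial E-qE\partial=1-\tc(\alpha,\nu)\quad\text{in degree }\nu,
\end{equation}
and the braiding is
\begin{equation}
\label{braid}
c(x\otimes y)=\sum_n\chi(|x|-n\alpha,|y|)\,E^{(n)}y\otimes\partial^nx .
\end{equation}
If $\partial v=0$, then $\partial E^mv=(m)_q(1-q^{m-1}\tc(\alpha,|v|))E^{m-1}v$. Hence a simple object of $\D$ is determined by its lowest weight.

We recall the Radford--Majid decomposition \cite{HS2}. Let $H\subset\Sh$ be a graded Hopf subalgebra whose part of height zero is $A$, and let $p\colon H\to A$ be the projection. Then $H$ is the bosonization $R\#A$ of a Hopf algebra $R$ in $\D$. Here $R$ consists of the elements of $H$ involving no word which ends in $\alpha$. The map $\varpi(x)=\sum x_{(1)}S(p(x_{(2)}))$ projects $H$ onto $R$, and the coproduct of $R$ is $\bar r=(\varpi\otimes1)r$. Conversely, $r|_R$ is obtained from $\bar r$ by applying the coaction to the second factor and multiplying the first two factors. On $R$ we have $\partial=\partial_\alpha$, and the action is the adjoint action, so that
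\begin{equation}
\label{straighten}
\theta^{(n)}x=\sum_{a+b=n}\chi(\alpha,|x|)^b\,E^{(a)}(x)\,\theta^{(b)} .
\end{equation}
The same statements hold with $\hat A$ in place of $A$. For $\gamma\ne\alpha$, \eqref{YD} gives
\begin{equation}
\label{adjoint}
E^{(m)}\theta_\gamma=\prod_{h=0}^{m-1}\bigl(1-q^h\tc(\alpha,\gamma)\bigr)\,[\alpha^m\gamma];
\end{equation}
this is an identity for generic $\chi$, and so holds for all $m$ and $\chi$.

Write $\B=K\#A$. The part of $K$ of height one is $M=\bigoplus_{\gamma\ne\alpha}M_\gamma$, where $M_\gamma$ is the simple object with basis $[\alpha^m\gamma]$, $0\le m\le c_{\alpha\gamma}$. By \eqref{straighten}, $M$ generates $K$. Form $\Sh(M)$ in $\D$. A homogeneous primitive element of $\Sh(M)\#A$ of positive height lies in $M$ and is killed by $\partial$. So all primitive elements lie in $V$, and (U) identifies $\Sh(M)\#A$ with a Hopf subalgebra of $\Sh_\Sigma$. If $H=R\#A$ agrees with $\B$ in height at most one, then (U) gives a map $R\to\Sh(M)$. By the uniqueness in (U), the composite $H\to\Sh(M)\#A\to\Sh_\Sigma$ is the inclusion. Thus
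\begin{equation}
\label{inside}
R\subset\Sh(M).
\end{equation}
In particular $K=\B\cap\Sh(M)$ is the Nichols algebra of $M$.

For $\nu\in\Lambda$ of height at least two, let $\fP_\nu$ be the space of $x\in\Sh(M)_\nu$ such that
\begin{enumerate}
\item[(a)] $Ex\in K$ and $\partial x\in K$;
\item[(b)] $\bar r(x)-x\otimes1-1\otimes x\in K\otimes K$;
\item[(c)] $[x,K]\subset K$.
\end{enumerate}

\begin{lemma}
\label{compare}
Let $0\neq\nu\in\Lambda$.
\begin{enumerate}
\item If $\hgt_\alpha\nu\ge2$, then inclusion induces an isomorphism $\fP_\nu/K_\nu\to\fN_\nu$.
\item If $\hgt_\alpha\nu=1$ and $\fN_\nu\ne0$, then $\nu$ is a difference of two elements of $R_\alpha\Sigma$.
\item If $\hgt_\alpha\nu=0$, then $\fN_\nu\ne0$ if and only if $\alpha$ is Cartan and $\nu=\alpha^*$. In that case $\theta^{(N)}$ spans $\fN_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\in\tN_\nu$ have positive height, and let $H=R\#A$ be the algebra generated by $\B$ and $x$. Since $\varpi(x)-x\in\B$, we may change $x$ within its class so that $x\in R$.

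In case (1), $x\in\Sh(M)$ by \eqref{inside}. The element $Ex$ is a nonzero multiple of $[x,\theta_\alpha]$, so (a) and (c) hold. Condition (b) follows from $\bar r=(\varpi\otimes1)r$. Conversely, if $x\in\fP_\nu$, then (a) and (b) show that $x$ is primitive modulo $\B\otimes\B$. Conditions (a) and (c) give $[x,\B]\subset\B$, because $[x,\cdot\,]$ is a twisted derivation and $\B$ is generated by $K$ and $\theta_\alpha$.

In case (2), $x$ is a multiple of some $[\alpha^m\gamma]$. If $x\notin\B$ then $m>c_{\alpha\gamma}$, and $\partial x\in\B$ forces $m=c_{\alpha\gamma}+1$. So $\nu=(\gamma+c_{\alpha\gamma}\alpha)-(-\alpha)$.

For (3), if $\theta^{(n)}\notin\B$ is primitive modulo $\B\otimes\B$, then $n=N$. If $\alpha$ is Cartan, \eqref{adjoint} gives $E^{(N)}\theta_\gamma=0$, and then \eqref{straighten} gives $[\theta^{(N)},\theta_\gamma]\in\B$. Finally $\theta^{(N)}$ commutes with $\theta_\alpha$.
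\end{proof}

Let $\Sigma'=R_\alpha\Sigma$, and use primes for the objects attached to $\Sigma'$ and $-\alpha$. The height function is unchanged. We use the following result.

\begin{theorem}[{\cite[Theorem 7.1]{HS1}}]
\label{omega}
There is an isomorphism of braided monoidal categories $\Omega\colon\D\to\D'$ which does not change the underlying $Q$-graded spaces or the morphisms. Its tensor structure $\Omega(X\otimes Y)\cong\Omega X\otimes\Omega Y$ is the identity map when $E$ and $\partial$ vanish on $X$ and $Y$.
\end{theorem}

The object $\Omega M_\gamma$ is simple, and its lowest weight with respect to $-\alpha$ is $\gamma+c_{\alpha\gamma}\alpha$. Hence $\Omega M\cong M'$. By (U) we may identify $\Omega\Sh(M)$ with $\Sh(M')$, and then $\Omega K=K'$.

\begin{prop}
\label{transport}
The functor $\Omega$ induces an isomorphism of $Q$-graded Lie algebras
\[
\bigoplus_{\hgt_\alpha\nu\ge2}\fN_{\Sigma,\nu}\ \cong\bigoplus_{\hgt_\alpha\nu\ge2}\fN_{\Sigma',\nu}.
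\]
\end{prop}
\begin{proof}
By Lemma \ref{compare} it suffices to describe the spaces $\fP_\nu$ and their bracket in terms of the braided category $\D$. Let $x\in\Sh(M)_\nu$, let $X=K+\C x$, and let $m$ be the multiplication of $\Sh(M)$. Condition (a) says that $X$ is a subobject. Given this, (b) says that $X$ is a subcoalgebra. By (a), the terms of \eqref{braid} with $n>0$ lie in $K\otimes K$ when $y\in K$. So (c) says that $m-mc$ maps $X\otimes K$ into $K$. These conditions are preserved by $\Omega$ and its inverse.

Now let $x\in\fP_\nu$, $y\in\fP_\mu$ and $Y=K+\C y$. Then $m-mc$ induces a morphism $(X/K)\otimes(Y/K)\to\Sh(M)/K$, and by \eqref{braid} it takes $x\otimes y$ to the class of $[x,y]$. As $E$ and $\partial$ vanish on $X/K$ and $Y/K$, the last assertion of Theorem \ref{omega} shows that the bracket is preserved.
\end{proof}

\section{The action of $\mathfrak{sl}_2$}
\label{sl2}

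We keep the notation of the previous section and assume that $\alpha$ is Cartan. Let $e_\alpha\in\fN$ be the class of $\theta^{(N)}$, and let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$.

\begin{prop}
\label{action}
The Lie algebra $\mathfrak{sl}_2$ acts by derivations on $\bigoplus_{\hgt_\alpha\nu\ge2}\fN_\nu$. The action is locally finite, $e$ acts as $\ad e_\alpha$, the operator $f$ has degree $-\alpha^*$, and $h$ acts on $\fN_\nu$ by $\langle\check\alpha,\nu\rangle/N$.
\end{prop}
\begin{proof}
Deform $\chi$ over $\C[[t]]$ by setting
\[
\chi_t(\mu,\nu)=\chi(\mu,\nu)\exp\bigl(t\langle\check\alpha,\mu\rangle\langle\check\alpha,\nu\rangle/4\bigr).
\]
Then $q_t=\chi_t(\alpha,\alpha)=q\exp(t)$ and $\tc_t(\alpha,\nu)=q_t^{\langle\check\alpha,\nu\rangle}$. By \eqref{adjoint}, the words $[\alpha^m\gamma]$ with $m\le c_{\alpha\gamma}$ span a Yetter--Drinfeld module $M_t$ over the deformation of $\hat A$. Put $F=\partial/(1-q_t)$ and $F^{(n)}=F^n/(n)_{q_t}!$. Relation \eqref{YD} becomes $FE-q_tEF=(k)_{q_t}$ in degree $\nu$, where $k=\langle\check\alpha,\nu\rangle$. By induction on $a$ and $b$ it implies
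\begin{equation}
\label{commute}
F^{(a)}E^{(b)}=\sum_{s\ge0}q_t^{(a-s)(b-s)}\binom{b-a+k+s-1}{s}_{q_t}E^{(b-s)}F^{(a-s)} .
\end{equation}
On a tensor product, the $q$-binomial theorem gives
\begin{equation}
\label{leibniz}
\begin{split}
E^{(n)}(x\otimes y)&=\sum_{a+b=n}\chi_t(\alpha,|x|)^b\,E^{(a)}x\otimes E^{(b)}y,\\
F^{(n)}(x\otimes y)&=\sum_{a+b=n}\chi_t(|x|-a\alpha,\alpha)^b\,F^{(a)}x\otimes F^{(b)}y .
\end{split}
\end{equation}

We have $F^N=0$ on $M_t$, and $(n)_{q_t}$ is invertible for $0<n<N$. So all the divided powers preserve $M_t$, and by \eqref{leibniz} they preserve $\Sh(M_t)$. They commute with its product and coproduct, since $E$ and $F$ do and there is no torsion. At $t=0$ we have $\partial^N=0$, so the braiding specializes to that of $\D$. We obtain operators $E^{(n)}$, $F^{(n)}$ on $\Sh(M)$ which satisfy \eqref{commute} and \eqref{leibniz} and commute with the product and coproduct. They preserve $K$, as it is generated by $M$. For $0<n<N$ they are multiples of $E^n$ and $\partial^n$, and so map $\fP_\nu$ into $K$.

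Let $\phi$ be $E^{(N)}$ or $F^{(N)}$, so that $\phi$ has degree $\pm\alpha^*\in\Lambda$. We claim that $\phi\fP_\nu\subset\fP_{\nu\pm\alpha^*}$. Let $x\in\fP_\nu$. By \eqref{commute}, $FE^{(N)}x$ is a combination of $E^{(N)}Fx$ and $E^{(N-1)}x$, and $EF^{(N)}x$ is a combination of $F^{(N)}Ex$ and $F^{(N-1)}x$. Since $E$ commutes with $E^{(N)}$ and $F$ with $F^{(N)}$, this proves (a) for $\phi x$. Condition (b) holds because $\phi$ commutes with $\bar r$ and preserves $K\otimes K$. Next let $y$ be a homogeneous element of $K$ or of some $\fP_\mu$. The terms of \eqref{leibniz} with $a,b>0$ contribute elements of $K$, so modulo $K$
\[
\phi(xy)\equiv\phi(x)y+x\phi(y),\qquad
\phi(yx)\equiv\phi(y)x+\chi(\pm\alpha^*,|y|)\,y\phi(x).
\]
Therefore $\phi[x,y]\equiv[\phi x,y]+[x,\phi y]$. This proves (c) for $\phi x$, and shows that $\phi$ induces a derivation of $\bigoplus\fP_\nu/K_\nu$.

For $\nu\in\Lambda$ the integer $k$ is divisible by $N$, and $\binom{k+N-1}{N}_{q_t}$ specializes to $k/N$. Taking $a=b=N$ in \eqref{commute} gives $F^{(N)}E^{(N)}-E^{(N)}F^{(N)}=k/N$ on $\fP_\nu/K_\nu$. So $e=E^{(N)}$ and $f=-F^{(N)}$ define an action of $\mathfrak{sl}_2$. It is locally finite because $\Sh(M)$ is finite-dimensional in each height.

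Finally, $\Sh(M)$ is now a Hopf algebra in the category of Yetter--Drinfeld modules over $\hat A$. By (U), the embedding of $\Sh(M)\#A$ in $\Sh_\Sigma$ extends to $\Sh(M)\#\hat A$. Hence \eqref{straighten} holds in $\Sh_\Sigma$ with $n=N$. It gives $[\theta^{(N)},x]\equiv E^{(N)}x$ modulo $\B$ for $x\in\fP_\nu$, that is, $e=\ad e_\alpha$.
\end{proof}

\section{Quantum Frobenius}
\label{theproof}

Every principal root belongs to a basis of $Q$, and so is indivisible. We use this without comment.

\begin{lemma}
\label{generators}
Let $\Sigma'\in\Sp$ and $\beta\in\Pi$. Then $\beta\in\N\Sigma'$ and $\dim\fN_{\Sigma',\beta^*}=1$. The graded Lie algebra $\mathfrak l$ generated by the lines $\fN_{\Sigma',\beta^*}$ $(\beta\in\Pi)$ is independent of $\Sigma'$, up to isomorphism.
\end{lemma}
\begin{proof}
If $\beta\in\Sigma'$, the first assertion is Lemma \ref{compare}(3). Suppose it holds for $\Sigma'$, and let $\alpha\in\Sigma'$ be non-Cartan. Then $\beta\ne\alpha$, so $\hgt_\alpha\beta^*\ge N_\beta\ge2$. By Proposition \ref{transport} the assertion holds for $R_\alpha\Sigma'$, and hence it holds throughout $\Sp$. The same proposition identifies the algebras $\mathfrak l$ for $\Sigma'$ and $R_\alpha\Sigma'$.
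\end{proof}

Choose a nonzero $e_\beta\in\fN_{\beta^*}$ for each $\beta\in\Pi$. The next lemma will show that $e_\gamma$ is a lowest weight vector for the copy of $\mathfrak{sl}_2$ attached to $\beta$.

\begin{lemma}
\label{gap}
If $\beta\ne\gamma$ are principal roots, then $\fN_{\Sigma',\gamma^*-\beta^*}=0$ for all $\Sigma'\in\Sp$.
\end{lemma}
\begin{proof}
Put $\nu=\gamma^*-\beta^*\in\Lambda$. We first show that $\nu$ is not a difference of two elements of a basis in $\Sp$. Suppose that $\nu=\alpha_1-\alpha_2$ with $\alpha_1,\alpha_2\in\Sigma'\in\Sp$. Let $\sigma$ be the automorphism of $Q$ which exchanges $\alpha_1$ and $\alpha_2$ and fixes the rest of $\Sigma'$. In terms of coordinates in $\Sigma'$,
\[
\sigma(\mu)=\mu+(\mu_{\alpha_2}-\mu_{\alpha_1})\nu .
\]
As $\nu\in\Lambda$, the map $\sigma$ preserves $\mu\mapsto q_\mu$. It also preserves $\Sigma'$, and hence $\Sp$ and $\Pi^*=\{\delta^*:\delta\in\Pi\}$. Now $\sigma\beta^*=\beta^*+m\nu$ with $m$ divisible by $N_\beta$, and $\sigma\gamma^*=\beta^*+(m-1)\nu$. Since $m\ne1$, the set $\{0,1,m,m-1\}$ has at least three elements. So $\Pi^*$ contains three distinct collinear points. Let $\delta^*$ be the middle one, and take a basis in $\Sp$ containing $\delta$. Then $\hgt_\delta\delta^*=0$, while the other two points have positive height by Lemma \ref{generators}. This is a contradiction.

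Now suppose that $\fN_{\Sigma',\nu}\ne0$, and let $\alpha\in\Sigma'$ be non-Cartan. By Lemma \ref{compare} and what we have just shown, $\hgt_\alpha\nu\ge2$. Proposition \ref{transport} then gives $\fN_{R_\alpha\Sigma',\nu}\ne0$. Hence $\nu\in\N\Sigma''$ for every $\Sigma''\in\Sp$. But if $\gamma\in\Sigma''$ then $\hgt_\gamma\nu<0$.
\end{proof}

\begin{lemma}
\label{lie}
Let $(a_{\beta\gamma})$ be a generalized Cartan matrix, $\n$ the positive part of its Kac--Moody algebra, and $\mathfrak m$ a Lie algebra generated by elements $e_\beta$. Let $\mathfrak m^\beta$ be the ideal generated by the $e_\gamma$ with $\gamma\ne\beta$. Suppose that for each $\beta$ we have $e_\beta\notin\mathfrak m^\beta$, and that $\mathfrak m^\beta$ lies in a Lie algebra on which $\mathfrak{sl}_2$ acts by derivations, with
\[
e=\ad e_\beta\ \text{ on }\mathfrak m^\beta,\qquad fe_\gamma=0,\quad he_\gamma=a_{\beta\gamma}e_\gamma\quad(\gamma\ne\beta).
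\]
Then $e_\beta\mapsto e_\beta$ defines a homomorphism $\mathfrak m\to\n$.
\end{lemma}
\begin{proof}
Let $\tilde{\mathfrak g}$ be the Lie algebra defined by the Chevalley relations, without Serre relations. Its positive part $\tilde\n$ is free on the $e_\beta$. By definition $\n=\tilde\n/\mathfrak r$, where $\mathfrak r$ is the largest ideal of $\tilde{\mathfrak g}$ contained in $\tilde\n$ and graded by the root lattice \cite[Chapter 1]{K}. Let $\mathfrak k$ be the kernel of $\tilde\n\to\mathfrak m$. The ideal $\tilde\n^\beta$ has codimension one, so $\mathfrak k\subset\tilde\n^\beta$. As a Lie algebra, $\tilde\n^\beta$ is generated by the elements $(\ad e_\beta)^me_\gamma$, $\gamma\ne\beta$. The map $\tilde\n^\beta\to\mathfrak m^\beta$ intertwines $\ad f_\beta$ with $f$ on these generators, by the relations of $\mathfrak{sl}_2$. Both operators are derivations, so it intertwines them everywhere. Hence $[f_\beta,\mathfrak k]\subset\mathfrak k$ for all $\beta$. The homogeneous components of the elements of $\mathfrak k$ therefore span a graded ideal of $\tilde{\mathfrak g}$ contained in $\tilde\n$, and $\mathfrak k\subset\mathfrak r$.
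\end{proof}

\begin{theorem}
\label{frob}
The matrix $C$ is a generalized Cartan matrix, independent of choices. The generators $e_\beta$ of $\mathfrak l$ satisfy the Serre relations for $C$, and $e_\beta\mapsto e_\beta$ defines a surjection $\mathfrak l\to\n$.
\end{theorem}
\begin{proof}
Fix $\beta\in\Pi$. By Lemma \ref{generators} we may compute $\mathfrak l$ in any basis of $\Sp$ containing $\beta$. For $\gamma\ne\beta$ we have $\hgt_\beta\gamma^*\ge2$, so Proposition \ref{action} applies to a Lie algebra containing $\mathfrak l^\beta$ but not $e_\beta$. By Lemma \ref{gap}, $fe_\gamma=0$, and $he_\gamma=a_{\beta\gamma}e_\gamma$ by the definition of $C$. Since the action is locally finite, $-a_{\beta\gamma}$ is the largest $m\ge0$ with $(\ad e_\beta)^me_\gamma\ne0$. This gives the Serre relations. It also shows that $a_{\beta\gamma}\le0$, that $a_{\beta\gamma}$ depends only on $\mathfrak l$, and that $a_{\beta\gamma}=0$ exactly when $[e_\beta,e_\gamma]=0$. So $C$ is a generalized Cartan matrix, and Lemma \ref{lie} applies.
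\end{proof}

Let $\mathcal L$ be the Hopf algebra attached to $\mathfrak l$ by Lemma \ref{extension}. We define $Fr$ to be the composite
\[
\mathcal L\longrightarrow U(\mathfrak l)\longrightarrow U(\n).
\]
The first map always has Hopf kernel $\B$. The second is an isomorphism whenever $\n$ is defined by the Serre relations. We record a consequence for the Nichols algebra itself.

\begin{cor}
Any presentation of $\B$ by homogeneous relations among the $\theta_\gamma$ has at least $\dim\n_\nu$ relations of degree $\nu$. In particular, $\B$ is not finitely presented unless $\Pi$ is finite and $C$ is of finite type.
\end{cor}
\begin{proof}
Let $T$ be the tensor algebra of $V$ and write $\B=T/J$. Identify the space spanned by words with the graded dual of $T$. The transpose of the quantum symmetrizer for $\chi$ is the symmetrizer for $\chi^{\mathrm t}(\mu,\nu)=\chi(\nu,\mu)$. So $J^\perp$ is the Nichols algebra for $\chi^{\mathrm t}$. An element is primitive modulo $J^\perp\otimes J^\perp$ if and only if it kills $T_+J+JT_+$. Hence the space $\fN_\nu$ for $\chi^{\mathrm t}$ embeds in the dual of $(J/(T_+J+JT_+))_\nu$. Since $\chi$ and $\chi^{\mathrm t}$ have the same $\Pi$ and $C$, the result follows from Theorem \ref{frob}.
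\end{proof}

\section{The splitting}
\label{splitting}

For $x\in\Sh_\nu$ and $y\in\Sh_\mu$ we have
\[
\partial_\gamma(xy)=\partial_\gamma(x)y+\chi(\nu,\gamma)x\,\partial_\gamma(y),\qquad
\partial'_\gamma(xy)=\chi(\gamma,\mu)\partial'_\gamma(x)y+x\,\partial'_\gamma(y).
\]
It follows that a product of cyclic elements is cyclic. For a graded Hopf subalgebra $H\subset\Sh$ and $0\ne\nu\in\Lambda$, let $\Cyc_\nu(H)$ be the space of cyclic elements of $H_\nu$. We show that its dimension is invariant under reflections, by interpreting cyclic elements as singular vectors in a Verma module of Steinberg weight.

\begin{prop}
\label{cyclic}
Let $\alpha\in\Sigma$ be reflecting, and let $R\subset\Sh(M)$ be a graded Hopf subalgebra in $\D$ containing $M$. Put $H=R\#A\subset\Sh_\Sigma$ and $H'=\Omega R\#A'\subset\Sh_{\Sigma'}$. Then $\dim\Cyc_\nu(H)=\dim\Cyc_\nu(H')$.
\end{prop}
\begin{proof}
Extend $\chi$ to $Q\oplus\Z\rho$ so that $\tc(\rho,\gamma)=q_\gamma$ for $\gamma\in\Sigma$, and work with this larger lattice. For a weight $\lambda$ let $\Delta_H(\lambda)=Hv_\lambda$ be the Verma module. This is the Yetter--Drinfeld module over $H$ which is freely generated, as a module, by a coinvariant vector of degree $\lambda$. Morphisms $\Delta_H(\lambda)\to Y$ correspond to coinvariant vectors in $Y_\lambda$. For $x\in H_\nu$, the Yetter--Drinfeld condition shows that the $\theta_\gamma$-component of the coaction on $xv_\lambda$ is
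\[
\bigl(\partial_\gamma x-\tc(\lambda,\gamma)\chi(\nu-\gamma,\gamma)\,\partial'_\gamma x\bigr)v_\lambda .
\]
Since the coproduct is deconcatenation, a vector is coinvariant if and only if these components vanish for all $\gamma$. Taking $\lambda=\rho$, we find
\begin{equation}
\label{singular}
\Cyc_\nu(H)\cong\Hom(\Delta_H(\rho+\nu),\Delta_H(\rho)).
\end{equation}

Put $\rho'=\rho+(N-1)\alpha$. Then $\tc(\rho',-\alpha)=q$. For $\gamma'=\gamma+c\alpha$, where $c=c_{\alpha\gamma}$, we compute
\[
\tc(\rho',\gamma')/q_{\gamma'}=\bigl(q^c\tc(\alpha,\gamma)\bigr)^{N-1-c}=1 .
\]
So \eqref{singular} also holds for $H'$, with $\rho'$ in place of $\rho$.

Yetter--Drinfeld modules over $R\#A$ in $\mathcal C$ are the same as Yetter--Drinfeld modules over $R$ in $\D$; see \cite[\S4.2]{Be} or \cite{BLS}. Thus $\Omega$ gives an equivalence between Yetter--Drinfeld modules over $H$ and over $H'$. The $H$-coinvariants of such a module $Y$ are the $A$-coinvariants of its $R$-coinvariants $Y^{\mathrm{co}R}$. Therefore
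\[
\Hom(\Delta_H(\lambda),Y)=\Hom_\D(\Delta_A(\lambda),Y^{\mathrm{co}R}).
\]
Let $\lambda$ be $\rho$ or $\rho+\nu$, so that $\tc(\lambda,\alpha)=q$. By \eqref{YD}, $\Delta_A(\lambda)$ is simple, of dimension $N$. Comparing weights gives $\Omega\Delta_A(\lambda)\cong\Delta_{A'}(\lambda+(N-1)\alpha)$. By Yoneda's lemma, $\Omega\Delta_H(\lambda)\cong\Delta_{H'}(\lambda+(N-1)\alpha)$. The proposition now follows from \eqref{singular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertion about $C$ is in Theorem \ref{frob}. Taking $R=K$ in Proposition \ref{cyclic} shows that $\dim\Cyc_\nu(\B_\Sigma)$ is unchanged by every reflection, whether Cartan or not.

Fix $\beta\in\Pi$. For $\Sigma'\in\Sp$ let $H_{\Sigma'}$ be the algebra generated by $\B_{\Sigma'}$ and $\tN_{\Sigma',\beta^*}$. Its component of degree $\beta^*$ is $\tN_{\Sigma',\beta^*}$. If $\alpha\in\Sigma'$ is non-Cartan, then $H_{\Sigma'}=R\#A$, where $R$ is generated by $K$ and $\fP_{\beta^*}$. By the proof of Proposition \ref{transport}, $\Omega R\#A'=H_{R_\alpha\Sigma'}$. So $\dim\Cyc_{\beta^*}(H_{\Sigma'})$ is constant on $\Sp$. When $\beta\in\Sigma'$, the component of degree $\beta^*$ is spanned by the cyclic element $[\beta^{N_\beta}]$, and that of $\B_{\Sigma'}$ is zero. Hence in the basis $\Sigma$ we have
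\[
\dim\Cyc_{\beta^*}(H_\Sigma)=1,\qquad\Cyc_{\beta^*}(\B_\Sigma)=0 .
\]
So there is a unique line of cyclic elements in $\tN_{\beta^*}$, and it maps onto $\fN_{\beta^*}$. Let $x_\beta$ be a nonzero element of it, and take $e_\beta\in\mathfrak l$ to be its class. Parts (1) and (2) now follow from Section \ref{theproof}.

For (3), let $y=(\ad x_\beta)^{1-a_{\beta\gamma}}x_\gamma$, of degree $\nu=\gamma^*+(1-a_{\beta\gamma})\beta^*$. This element is cyclic, and it lies in $\B$ by Theorem \ref{frob}. So it suffices to show that $\Cyc_\nu(\B_\Sigma)=0$. Choose $\Sigma_\beta,\Sigma_\gamma\in\Sp$ containing $\beta$ and $\gamma$ respectively, and define $s_\beta$ using $\Sigma_\beta$. Then $\nu=s_\beta(\gamma^*-\beta^*)$. Since $s_\beta$ preserves $\mu\mapsto q_\mu$, it carries a sequence of reflections from $\Sigma_\beta$ to $\Sigma_\gamma$ to one from $s_\beta(\Sigma_\beta)=R_\beta\Sigma_\beta$ to $s_\beta(\Sigma_\gamma)$. Thus $s_\beta(\Sigma_\gamma)$ is obtained from $\Sigma$ by reflections. But $\gamma^*-\beta^*\notin\N\Sigma_\gamma$, so the Nichols algebra for the basis $s_\beta(\Sigma_\gamma)$ is zero in degree $\nu$. Hence $\Cyc_\nu(\B_\Sigma)=0$.

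Under the hypothesis of (4), $\mathfrak l=\n$ by Theorem \ref{frob}, and $Fr'$ exists by (3). The remaining statements follow from Lemma \ref{extension} with $s=Fr'$.
\end{proof}

\section{Cartan data}

The Nichols algebra of a Cartan datum sees the entry $a_{ij}$ only modulo $l_i$. For this reason Theorem \ref{main} gives Lusztig's map only when $l_i>\max(1,-a_{ij})$. For completeness we show that the formulas of Section \ref{sl2} and Lemma \ref{lie} also give it for the remaining small orders, which include cases treated in \cite{McG}.

Let $(I,\cdot)$ be a Cartan datum, $\zeta$ a primitive $2\ell$-th root of unity, and $l_i$ the order of $\zeta^{i\cdot i}$. Let $\mathbf f_\ell$ be the specialization of Lusztig's integral form \cite{L93} to $\Z[\zeta]$. Let $\mathbf f_\ell^*$ be the same algebra for the datum $i\circ j=l_il_j(i\cdot j)$, whose Cartan matrix is $C=(l_ja_{ij}/l_i)$. We normalize divided powers using $(n)_q!$ with $q=v^{i\cdot i}$. Passing to Lusztig's normalization changes the formula below only by a rescaling of the generators $\theta_i^*$ by powers of $\zeta$.

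\begin{prop}
There is an algebra homomorphism $\mathbf f_\ell\to\mathbf f^*_\ell$ taking $\theta_i^{(n)}$ to $(\theta_i^*)^{(n/l_i)}$ if $l_i$ divides $n$, and to zero otherwise.
\end{prop}
\begin{proof}
Both algebras are free over $\Z[\zeta]$ and generated by divided powers, so we may work over $\C$ and twist as in Section \ref{background}. The target then becomes $U(\n)$: its generators satisfy the Serre relations, and the graded dimensions agree by \cite[33.1.3]{L93}. Let $Q^*=\bigoplus_i\Z\,l_ii\subset\Lambda$. Let $J\subset\mathbf f_\zeta=\C\otimes\mathbf f_\ell$ be the ideal generated by the elements of degree outside $Q^*$, or equivalently by the $\theta_i^{(n)}$ with $l_i\nmid n$. The quotient is an ordinary Hopf algebra, generated by the primitive images $e_i$ of the $\theta_i^{(l_i)}$. So it equals $U(\mathfrak m)$, where $\mathfrak m$ is generated by the $e_i$, and $\theta_i^{(l_in)}$ maps to $e_i^n/n!$. It remains to check the hypothesis of Lemma \ref{lie}.

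Fix $\alpha=i$, put $N=l_i$, and deform by taking $v=\zeta\exp(t)$. Formulas \eqref{straighten}, \eqref{commute} and \eqref{leibniz} hold, with $\langle\check\alpha,j\rangle=a_{ij}$, even when $N=1$. Let $K_t$ be the $\C[[t]]$-algebra generated by the elements $y_{j,n,m}=E^{(m)}\theta_j^{(n)}$, $j\ne i$. By \eqref{commute},
\begin{align*}
E^{(a)}y_{j,n,m}&=\binom{m+a}{a}_{q_t}y_{j,n,m+a},\\
F^{(a)}y_{j,n,m}&=\binom{m+na_{ij}-1}{a}_{q_t}y_{j,n,m-a}.
\end{align*}
So $K_t$ is stable under all divided powers. By \eqref{straighten}, the integral form over $\C[[t]]$ is the sum of the $K_t\theta_i^{(b)}$. The sum is direct, as $K_t$ consists of coinvariants for the projection to the algebra spanned by the $\theta_i^{(b)}$. Thus $\mathbf f_\zeta=\bigoplus_bK_0\theta_i^{(b)}$, where $K_0=K_t/tK_t$.

Let $K_1$ be the ideal of $K_0$ generated by the $y_{j,n,m}$ of degree outside $Q^*$. It contains every homogeneous element of $K_0$ of degree outside $Q^*$. If $N\nmid a$ and $k\in\Z$, then $\binom{kN}{a}_{q_t}$ and $\binom{kN+a-1}{a}_{q_t}$ vanish at $t=0$. Hence $K_1$ is stable under all $E^{(a)}$ and $F^{(a)}$, and those with $N\nmid a$ act by zero on $K_0/K_1$. By \eqref{straighten},
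\[
J=\bigoplus_{N\mid b}K_1\theta_i^{(b)}\ \oplus\ \bigoplus_{N\nmid b}K_0\theta_i^{(b)} .
\]
So $K_0/K_1$ is a subalgebra of $U(\mathfrak m)$ which contains $\mathfrak m^i$ but not $e_i$. By \eqref{commute} and \eqref{leibniz}, $e=E^{(N)}$ and $f=-F^{(N)}$ define an action of $\mathfrak{sl}_2$ on it by derivations, and $e=\ad e_i$ by \eqref{straighten}. For $j\ne i$ we have $fe_j=0$ and $he_j=(l_ja_{ij}/l_i)e_j$, as required.
\end{proof}

\begin{remark}
Non-symmetrizable matrices $C$ do occur. Let $\xi$ have order $7$, take $(q_{11},q_{22},q_{33})=(\xi,\xi^4,\xi^2)$, and let $q_{i,i+1}q_{i+1,i}=q_{ii}^{-1}$, with indices modulo $3$. Then $a_{i,i+1}=-1$ and $a_{i+1,i}=-2$. Parts (1)--(3) of Theorem \ref{main} hold in such cases, but part (4) depends on whether the Serre relations define $\n$. That question is the subject of the recent preprint \cite{NS}, which we have not used.
\end{remark}

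\begin{remark}
Theorem \ref{main} concerns the positive part and the field $\C$. For a general braiding we have not constructed an integral form of $\mathcal L$, nor an extension of $Fr$ to a double containing both positive and negative parts.
\end{remark}

\begin{thebibliography}{CSW}

\bibitem[AAR]{AAR} N. Andruskiewitsch, I. Angiono, F. Rossi Bertone, \emph{Lie algebras arising from Nichols algebras of diagonal type}, Int. Math. Res. Not. (2023).

\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016).

\bibitem[AV]{AV} I. Angiono, C. Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.

\bibitem[BLS]{BLS} A. Barvels, S. Lentner, C. Schweigert, \emph{Partially dualized Hopf algebras have equivalent Yetter--Drinfel'd modules}, J. Algebra (2015).

\bibitem[Be]{Be} Yu. Bespalov, \emph{Crossed modules and quantum groups in braided categories}, Appl. Categ. Structures 5 (1997).

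\bibitem[CSW]{CSW} C. Chung, T. Sale, W. Wang, \emph{Quantum supergroups VI. Roots of $1$}, arXiv:1812.05771.

\bibitem[DK]{DK} C. De Concini, V. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[Deg]{Deg} \emph{Degenerate Lusztig integral forms for basic classical Lie superalgebras}, arXiv:2612.11459.

\bibitem[GK]{GK} O. Gabber, V. Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. 5 (1981).

\bibitem[GHS]{GHS} M. Gorelik, V. Hinich, V. Serganova, \emph{Root groupoid and related Lie superalgebras}, arXiv:2209.06253.

\bibitem[H]{H} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).

\bibitem[HS1]{HS1} I. Heckenberger, H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013).

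\bibitem[HS2]{HS2} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KL]{KL} S. Kumar, P. Littelmann, \emph{Algebraization of Frobenius splitting via quantum groups}, Ann. of Math. 155 (2002).

\bibitem[Le]{Le} S. Lentner, \emph{A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity}, arXiv:1406.0865.

\bibitem[L90]{L90} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata 35 (1990).

\bibitem[L93]{L93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[McG]{McG} K. McGerty, \emph{Hall algebras and quantum Frobenius}, Duke Math. J. 154 (2010), 181--206.

\bibitem[NS]{NS} \emph{Generators and defining relations for nonsymmetrizable Kac--Moody algebras}, arXiv:2612.20953.

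\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. 133 (1998).

\bibitem[S]{S} V. Serganova, \emph{Kac--Moody superalgebras and integrability}, Progr. Math. 288, Birkh\"auser, 2011.

\end{thebibliography}

\end{document}
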